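\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Stra}{\mathcal{H}(\mu)}
\newcommand{\MSDS}{\Xi\overline{\mathcal{M}}_{g,n}(\mu)}
\newcommand{\DG}{D_{\Gamma}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\tM}{\widetilde{M}}
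\newcommand{\hN}{\widehat{N}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\ver}{\mathrm{ver}}
\newcommand{\up}[1]{\lceil #1\rceil}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\ini}{in}

\title{The boundary of bi-algebraic subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benirschke proved that an algebraic subvariety of a stratum of differentials which is linear in period coordinates has a linear boundary in the moduli space of multi-scale differentials. We remove the linearity hypothesis. For every algebraic subvariety, the transcendence degree of the periods minus the dimension does not increase on passing to the boundary. In particular the boundary of a bi-algebraic subvariety is bi-algebraic. In this case we determine the equations of the boundary and the local structure of the closure. We also show that the other hypothesis, algebraicity, cannot be removed: there is a closed, connected submanifold of a meromorphic stratum, locally given by linear equations with integer coefficients, whose closure meets a boundary stratum in a real hypersurface.
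\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix integers $\mu=(\mu_1,\dots,\mu_n)$ with sum $2g-2$, and let $\Stra$ be the stratum of meromorphic differentials on genus $g$ curves having order $\mu_j$ at the $j$-th marked point. It is an algebraic variety, and the periods of the differential give it an atlas with linear transition maps. Periods are in general transcendental functions. The following number measures how far a subvariety is from being algebraic in these charts.

\begin{definition}\label{def:defect}
Let $M\subseteq\Stra$ be an irreducible algebraic subvariety. An \emph{algebraic model} of $M$ is the Zariski closure $Y$, in period coordinates, of a small connected open subset of the smooth locus of $M$. The \emph{period defect} of $M$ is
\[
\df(M):=\dim Y-\dim M\geq 0 .
\]
The variety $M$ is \emph{bi-algebraic} if $\df(M)=0$. It is \emph{linear} if in addition $Y$ is a linear subspace.
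\end{definition}

By analytic continuation, any two models of $M$ differ by a rational linear map. Their dimension is the transcendence degree of the field generated by the periods on $M$.

The best known linear subvarieties are the $\mathrm{GL}^+(2,\RR)$-orbit closures in holomorphic strata \cite{EMM,Filip}. Bi-algebraic subvarieties were introduced by Klingler and Lerer \cite{KL}. They form a strictly larger class, both in holomorphic strata \cite{DM} and in meromorphic strata \cite{Ben0}.

The moduli space $\MSDS$ of multi-scale differentials \cite{BCGGM} is a smooth orbifold containing $\Stra$, and its quotient by $\CC^*$ is compact. Its boundary is a union of open strata $\DG$ indexed by enhanced level graphs. Each $\DG$ has \emph{generalized period coordinates}: the periods on the top level, together with the projectivized periods on each lower level. So Definition~\ref{def:defect} makes sense for subvarieties of $\DG$.

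Benirschke \cite{Ben} proved that the closure of a linear subvariety meets each $\DG$ in a levelwise linear subvariety, and he computed its equations. Our main result extends this to all algebraic subvarieties.

\begin{theorem}[Main theorem]\label{thm:main}
Let $M\subseteq \Stra$ be an irreducible algebraic subvariety with closure $\overline M\subseteq\MSDS$, and let $C$ be an irreducible component of $\overline M\cap\DG$ for some open boundary stratum $\DG$. Then
\[
\df(C)\leq \df(M).
\]
In particular, if $M$ is bi-algebraic then so is $C$. In that case the equations of $C$ arise from those of $M$ by taking initial forms and eliminating variables.
\end{theorem}

No transversality is assumed between $\overline M$ and $\DG$. The same statement for projectivized strata follows by passing to cones. The precise version is Theorem~\ref{thm:precise}.

\subsection*{The equations of the boundary}
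Let $M$ be bi-algebraic, and let $Y$ be its model at a point of a given branch of $\overline M$ near $\DG$. Write the ideal of $Y$ in terms of a $\Gamma$-adapted homology basis (see Section~\ref{sec:basis}), so that each period coordinate has a level. Then do the following.
\begin{enumerate}
\item Give weight $0$ to the top level and strictly increasing integer weights to the successive lower levels. Replace each element of the ideal by its part of lowest weight.
\item Take an irreducible component of the resulting variety.
\item Eliminate the periods that cross a horizontal node of their own level, and projectivize each lower level.
\end{enumerate}
This procedure has finitely many outcomes, and the model of each boundary component of the branch is one of them. For linear $Y$ there is only one outcome, and it is the one found in \cite{Ben}. Already for a quadric the outcome can couple different levels, so the word ``levelwise'' cannot be kept in general; see Section~\ref{sec:quadric}.

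\begin{corollary}\label{cor:field}
If $M$ is bi-algebraic and its model is defined over a field $K\subseteq\CC$, then the model of each component of $\overline M\cap \DG$ is defined over a finite extension of $K$.
\end{corollary}

\subsection*{The local structure}
For bi-algebraic $M$ we can describe a whole neighborhood of a boundary point.

\begin{theorem}\label{thm:localintro}
Let $M$ be bi-algebraic, and let $M_0$ be a local irreducible component of $\overline M$ at a point of $\DG$, with model $Y$. Up to normalization and a smooth factor, $M_0$ is isomorphic to a local irreducible component of a product $\calY^{\ver}\times\mathcal T$ of two affine varieties determined by $Y$. Here $\calY^{\ver}$ is a degeneration of $Y$ by levelwise rescaling, and $\mathcal T$ is a toric variety in the horizontal plumbing parameters. The isomorphism respects the boundary strata.
\end{theorem}

The precise version, Theorem~\ref{thm:local}, gives an exact formula for the germ $M_0\cap\DG$. It also shows that $M$ admits a cylinder deformation which is supported on the horizontal nodes and has positive integer weights.

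\subsection*{Algebraicity}
Call a closed, connected complex submanifold of $\Stra$ a \emph{linear manifold} if it is locally a linear subspace in period coordinates. One would like the theorem of \cite{Ben} to hold for all linear manifolds. For real coefficients in holomorphic strata it does, because algebraicity is then automatic \cite{Filip}. In general it is false, and the boundary need not even be complex analytic.

\begin{theorem}\label{thm:counter}
In each of the following cases there are a two-dimensional linear manifold $M$ and an open boundary divisor $\DG$ such that $\overline M\cap \DG$ is a non-empty smooth real hypersurface of~$\DG$:
\begin{enumerate}
\item $\mu=(1,0,0,0,-1,-2)$, and the equations of $M$ have integer coefficients;
\item $\mu=(0,0,0,0,-1,-1)$, and the equations of $M$ have complex coefficients.
\end{enumerate}
\end{theorem}

Proposition~\ref{prop:survive} records a weaker statement that holds for every linear manifold. We do not decide whether algebraicity can be dropped for complex coefficients in holomorphic strata, or for real coefficients in strata with only simple poles.

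\subsection{Relationship to previous work}
The top level of the boundary of an orbit closure was described by Mirzakhani and Wright \cite{MW} and by Chen and Wright \cite{CW}. After \cite{Ben}, the strongest results are due to Benirschke, Dozier and Grushevsky \cite{BDG}. They showed that the closure of a linear subvariety is locally toric, and extended Wright's cylinder deformation theorem \cite{Wright} to meromorphic strata. Costantini, M\"oller and Schwab \cite{CMS} refined this description in order to compute Chern classes. All of these papers assume linearity. For linear $M$, Theorem~\ref{thm:main} is the theorem of \cite{Ben}, and Theorem~\ref{thm:localintro} is a normalized form of the toric description in \cite{BDG}.

In genus zero, Benirschke \cite{Ben0} used the Ax--Schanuel theorem to show that bi-algebraic subvarieties are swept out by affine-linear ones. The invariance under twists in Theorem~\ref{thm:local} is a local statement of the same kind in any genus. Bakker and Tsimerman \cite[Thm.~5.4]{BT} proved an Ax--Lindemann theorem for holomorphic strata. It implies that the Zariski closure of any linear manifold in such a stratum is bi-algebraic, so that our results apply to this closure.

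The first non-algebraic linear manifold with real coefficients is due to Bakker and Mullane \cite[Appendix]{MM}. What Theorem~\ref{thm:counter} adds is the failure of the boundary theorem. Its second example is built from a classical closed non-algebraic subgroup of a torus; compare the closures of flows studied in \cite{PS}.

From \cite{Ben} we use the adapted bases and the extension theorem for log periods. We also take from there the idea of approaching the boundary along holomorphic arcs. The charts of Section~\ref{sec:charts} are a version with several parameters of the log period spaces of \cite[\S8]{Ben}.

\subsection{Outline of the proof}
The proof in \cite{Ben} rests on a Jacobian computation with equations in row echelon form. In our setting the model and its limits can be singular or reducible, and we count dimensions instead.

In Section~\ref{sec:charts} we construct a family of rescaled period charts which remains a family of charts at the boundary. In Section~\ref{sec:monodromy} we show that the logarithms of the plumbing parameters are holomorphic on the normalization of $\overline M$, modulo the twists that preserve $Y$. Together these give a holomorphic map from the normalization, multiplied by a vector space, to an algebraic degeneration $\calY$ of $Y$.

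In Section~\ref{sec:equations} we restrict this map to one-parameter degenerations. There the special fiber is a divisor on both sides, so its dimension is known, and Theorem~\ref{thm:main} follows. In Section~\ref{sec:local} we show that for bi-algebraic $M$ the map is the normalization of a branch of $\calY$. Section~\ref{sec:examples} contains the examples.

\section{Setup and notation}\label{sec:setup}

We recall what we need from \cite{BCGGM} and \cite[\S\S2, 4, 5]{Ben}. All constructions take place in an orbifold chart, and we replace subvarieties by their preimages in that chart.

\subsection{Coordinates near the boundary}
Let $\Gamma$ be an enhanced level graph with levels $0,-1,\dots,-L$. An edge $e$ joins two levels $\ell(e^+)\geq\ell(e^-)$. It is \emph{horizontal} if they are equal, and we then write $\ell(e)$ for its level. Otherwise it is \emph{vertical} and carries a positive integer $\kappa_e$. For $i<0$ let $E_i$ be the set of edges with $\ell(e^-)\leq i<\ell(e^+)$, and let $a_i$ be the least common multiple of the $\kappa_e$ with $e\in E_i$.

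Let $J$ be the disjoint union of $\{-1,\dots,-L\}$ and the set of horizontal edges. A vector $v\in\CC^J$ splits accordingly as $v^{\ver}+v^{\hor}$. We write $\ee(v)=(\exp(2\pi\ii v_j))_{j\in J}$, and we multiply elements of $\CC^J$ coordinatewise. For $z\in \CC^J$ put
\[
z_{\up{0}}:=1,\qquad z_{\up{i}}:=\prod_{j=i}^{-1}z_j^{a_j}\quad(i<0).
\]

Fix $b_0\in\DG$. It has a chart $B=U\times\Delta^J$ in $\MSDS$, with coordinates $(\eta,z)$, where $\Delta$ is a small disk and $b_0=(\eta_0,0)$. The $z_j$ are the scaling parameters of the lower levels and the plumbing parameters of the horizontal nodes. We have
\[
B\cap\Stra=U\times(\Delta^*)^J,\qquad B\cap\DG=U\times\{0\}=U.
\]
Each $\eta\in U$ is represented by a tuple $(\eta_{(i)})_i$ of differentials, one for each level, which depends holomorphically on $\eta$. Let $H_{(i)}$ be the relative cohomology of the level $i$ curve, subject to the global residue condition and to the matching of residues at horizontal nodes. The classes $[\eta_{(i)}]\in H_{(i)}$ identify $U$ with an open subset of
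\[
H_\Gamma:=H_{(0)}\times\prod_{i<0}\PP(H_{(i)}).
\]
These are the generalized period coordinates.

\subsection{Adapted bases}\label{sec:basis}
Let $\Sigma$ be the topological surface underlying the points of $B\cap \Stra$. Let $P$ be its set of poles, $Z$ the set of the other marked points, and $H:=H^1(\Sigma\setminus P,Z;\CC)$. We view elements of $H$ as linear forms on homology. The vanishing cycles $\lambda_e$ are disjoint simple closed curves, and the vertical ones cut $\Sigma$ into subsurfaces of the various levels.

Let $L_i\subseteq H_1(\Sigma\setminus P,Z;\QQ)$ be the space of classes carried by the subsurface of level at most~$i$. Then
\begin{equation}\label{eq:levels}
\lambda_e\in L_{\ell(e^-)},\qquad \langle\gamma,\lambda_e\rangle=0\quad\text{if $\gamma\in L_i$ and $i<\ell(e^+)$}.
\end{equation}
Let $W_i\subseteq L_i$ consist of the classes that have intersection number zero with all horizontal vanishing cycles of level $i$. By \cite[\S4]{Ben}, restriction to level $i$ identifies $(W_i/L_{i-1})\otimes\CC$ with the dual of $H_{(i)}$. Moreover there is a \emph{$\Gamma$-adapted basis} of $H_1(\Sigma\setminus P,Z;\QQ)$, which we now fix. Each basis element $\gamma$ has a level $\ell(\gamma)$, and the following hold.
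\begin{itemize}
\item The elements of level at most $i$ form a basis of $L_i$.
\item For each horizontal edge $e$ there is one element $\delta_e$ of level $\ell(e)$. It satisfies $\langle\delta_e,\lambda_e\rangle=1$, and $\langle\delta_e,\lambda_{e'}\rangle=0$ for all other horizontal edges $e'$.
\item The remaining elements of level $i$ lie in $W_i$ and form a basis of $W_i/L_{i-1}$.
\end{itemize}
For $y\in H$, the values of $y$ on these remaining elements define a vector $\bar y_i\in H_{(i)}$. We obtain a rational map, defined over $\QQ$,
\[
\rho:H\dashrightarrow H_\Gamma,\qquad \rho(y)=(\bar y_0,[\bar y_{-1}],\dots,[\bar y_{-L}]).
\]
It forgets the coordinates $y(\delta_e)$ and the scale of each lower level. Finally, $z\in\CC^J$ acts linearly on $H$ by
\[
(z\star y)(\gamma):=z_{\up{\ell(\gamma)}}\,y(\gamma)\qquad\text{for each basis element $\gamma$}.
\]
This action depends only on $z^{\ver}$.

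\subsection{Log periods}
Define endomorphisms $N_j$ of $H$, for $j\in J$, by
\[
(N_iy)(\gamma):=\sum_{e\in E_i}\frac{a_i}{\kappa_e}\langle\gamma,\lambda_e\rangle\,y(\lambda_e)\quad(i<0),\qquad
(N_ey)(\gamma):=\langle\gamma,\lambda_e\rangle\,y(\lambda_e)\quad(e\text{ horizontal}).
\]
For $v\in\CC^J$ put $N_v:=\sum_j v_jN_j$. The vanishing cycles are disjoint, so $N_vN_{v'}=0$ for all $v,v'$. Hence
\[
T_v:=1+N_v\qquad\text{satisfies}\qquad T_{v+v'}=T_vT_{v'}.
\]
On the covering $\{(\eta,w)\in U\times\CC^J:\ee(w)\in\Delta^J\}$ of $B\cap\Stra$, the periods define a local biholomorphism $\varphi$ to $H$.

\begin{theorem}[{Benirschke \cite[Thm.~5.2 and Cor.~5.3]{Ben}}]\label{thm:logper}
There is a holomorphic map $\psi:B\to H$ such that
\[
\varphi(\eta,w)=T_w\bigl(z\star\psi(\eta,z)\bigr)\qquad\text{for }z=\ee(w),
\]
and such that $\overline{\psi(\eta,0)}_i=[\eta_{(i)}]$ for every $\eta\in U$ and every level $i$.
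\end{theorem}

The coordinates of $\psi$ in the adapted basis are the log periods of \cite{Ben}. The formula shows that
\begin{equation}\label{eq:monodromy}
\varphi(\eta,w+m)=T_m\varphi(\eta,w)\qquad(m\in\ZZ^J).
\end{equation}

\section{Rescaled period charts}\label{sec:charts}

For $q\in(\CC^*)^J$ and $v\in\CC^J$ define an endomorphism $\hN_v(q)$ of $H$ by
\[
q\star\bigl(\hN_v(q)\,y\bigr)=N_v(q\star y).
\]
These are linear in $v$, and $\hN_v(q)\hN_{v'}(q)=0$.

\begin{lemma}\label{lem:Nhat}
The endomorphism $\hN_v(q)$ is a polynomial in $q$. At $q=0$ the vector $\hN_v(0)y$ vanishes on all basis elements other than the $\delta_e$, and
\[
\bigl(\hN_v(0)y\bigr)(\delta_e)=v_e\,\bar y_{\ell(e)}(\lambda_e).
\]
In particular $\hN_v(0)$ depends only on $v^{\hor}$.
\end{lemma}

\begin{proof}
For a basis element $\gamma$, the number $(\hN_v(q)y)(\gamma)$ is a linear combination of the terms
\[
\langle\gamma,\lambda_e\rangle\,\frac{(q\star y)(\lambda_e)}{q_{\up{\ell(\gamma)}}}.
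\]
By \eqref{eq:levels}, the numerator is divisible by $q_{\up{\ell(e^-)}}$, and the term is zero unless $\ell(\gamma)\geq\ell(e^+)$. So each term is a polynomial in $q$. It vanishes at $q=0$ unless $\ell(\gamma)=\ell(e^+)=\ell(e^-)$ and $\langle\gamma,\lambda_e\rangle\neq0$. In that case $e$ is horizontal and $\gamma=\delta_e$. Since $\lambda_e\in W_{\ell(e)}$, the value at $q=0$ is then $\bar y_{\ell(e)}(\lambda_e)$.
\end{proof}

We now write the coordinates of $B$ in the form $z=q\,\ee(\nu)$ and regard $q$ as a parameter. On the open set
\[
\mathcal B:=\{(q,\eta,\nu)\in\CC^J\times U\times\CC^J: q\,\ee(\nu)\in\Delta^J\}
\]
define a holomorphic map $F:\mathcal B\to H$ by
\begin{equation}\label{eq:F}
F(q,\eta,\nu):=\bigl(1+\hN_\nu(q)\bigr)\bigl(\ee(\nu)\star\psi(\eta,q\,\ee(\nu))\bigr).
\end{equation}

\begin{proposition}\label{prop:chart}
The map $F$ has the following properties.
\begin{enumerate}
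\item If $q\,\ee(\nu)=\ee(w)$, then $q\star F(q,\eta,\nu)=T_{\nu-w}\,\varphi(\eta,w)$.
\item The map $\rho$ is regular at $F(0,\eta,\nu)$, and $\rho(F(0,\eta,\nu))=\eta$.
\item The map $F(0,\cdot,\cdot):U\times\CC^J\to H$ is a local biholomorphism. Hence
\[
\Phi:\mathcal B\to\CC^J\times H,\qquad \Phi(q,\eta,\nu):=(q,F(q,\eta,\nu)),
\]
is a local biholomorphism at every point with $q=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
With $z=q\,\ee(\nu)$, the left side of (1) equals $T_\nu(z\star\psi(\eta,z))$. So (1) follows from Theorem~\ref{thm:logper}.

Let $y=F(0,\eta,\nu)$. By Lemma~\ref{lem:Nhat} and Theorem~\ref{thm:logper},
\[
\bar y_i=\ee(\nu)_{\up{i}}\,[\eta_{(i)}],\qquad
y(\delta_e)=\ee(\nu)_{\up{\ell(e)}}\Bigl(\psi(\eta,0)(\delta_e)+\nu_e\int_{\lambda_e}\eta_{(\ell(e))}\Bigr).
\]
The first formula gives (2). It does not involve $\nu^{\hor}$, and it defines a local biholomorphism $(\eta,\nu^{\ver})\mapsto(\bar y_i)_i$ to $\bigoplus_iH_{(i)}$. Indeed, $U$ is open in $H_\Gamma$, and $\nu^{\ver}\mapsto(\ee(\nu)_{\up{i}})_{i<0}$ is a covering of $(\CC^*)^L$. In the second formula the integral is non-zero, because $\eta$ has simple poles at horizontal nodes. Thus the Jacobian of $F(0,\cdot,\cdot)$ is block triangular with invertible diagonal blocks.
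\end{proof}

\section{Monodromy of a branch}\label{sec:monodromy}

Let $M\subseteq\Stra$ be an irreducible algebraic subvariety of dimension $k$ with $b_0\in\overline M$. Since $\MSDS$ is algebraic, $\overline M$ is an analytic subvariety near $b_0$. This is all that we use about $M$.

Let $M_0$ be a small irreducible representative of a local irreducible component of $\overline M$ at $b_0$. Let $\hM\to M_0$ be its normalization, written $p\mapsto(\eta(p),z(p))$, and let $p_0$ be the unique point over $b_0$. The open subset $\hM^\circ$ on which no $z_j$ vanishes is connected and dense. Choose a connected component $\tM$ of the covering
\[
\{(p,w)\in\hM^\circ\times\CC^J:\ee(w)=z(p)\}\longrightarrow\hM^\circ .
\]
The \emph{model} of $M_0$ is the Zariski closure $Y\subseteq H$ of $\{\varphi(\eta(p),w):(p,w)\in\tM\}$. The space $\tM$ is connected and normal, hence irreducible. So $Y$ is irreducible, and it is unchanged if $\tM$ is replaced by a non-empty open subset. In particular $Y$ is an algebraic model of $M$. When we shrink $M_0$, we replace $\tM$ by a component of its restriction, and this does not affect $Y$.

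\begin{definition}
The \emph{twist space} $\Lambda\subseteq\CC^J$ of $Y$ is the complex span of the group $\{m\in\ZZ^J:T_mY=Y\}$.
\end{definition}

As $\Lambda$ is defined over $\QQ$, its image $\ee(\Lambda)$ is an algebraic subtorus of $(\CC^*)^J$.

\subsection{Arcs}
An \emph{arc} is a holomorphic map $f$ from a small disk to $\hM$ with $z(f(0))=0$ and $f(s)\in\hM^\circ$ for $s\neq0$. Its \emph{type} $\sigma\in\ZZ^J_{>0}$ is the vector of vanishing orders of the functions $z_j\circ f$ at $0$.

We will use the curve selection lemma: given a nowhere dense analytic subset of a reduced complex space, every point of it is the center of a holomorphic disk which otherwise avoids it. In particular, every $p\in\hM$ with $z(p)=0$ is the center of an arc.

\begin{lemma}\label{lem:twist}
We have $T_vY=Y$ for all $v\in\Lambda$. The type of every arc lies in $\Lambda$.
\end{lemma}

\begin{proof}
Let $y\in Y$ and let $Q$ be a polynomial vanishing on $Y$. The polynomial $v\mapsto Q(y+N_vy)$ vanishes on a subgroup of $\ZZ^J$ that spans $\Lambda$. Hence it vanishes on $\Lambda$, which proves the first claim.

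Let $f$ be an arc of type $\sigma$. The image under $f$ of a small circle lifts to a path in $\tM$ from some point $(p,w)$ to $(p,w+\sigma)$. So translation by $\sigma$ preserves the component $\tM$, and \eqref{eq:monodromy} gives $T_\sigma Y=Y$.
\end{proof}

\begin{lemma}\label{lem:log}
After shrinking $M_0$, there is a holomorphic map $c:\hM\to\CC^J$ such that $w-c(p)\in\Lambda$ for all $(p,w)\in\tM$.
\end{lemma}

\begin{proof}
Let $\chi\in\ZZ^J$ satisfy $\chi\cdot v=0$ for all $v\in\Lambda$. We claim that the meromorphic function $z^\chi=\prod_j z_j^{\chi_j}$ on $\hM$ is bounded near $p_0$. Otherwise the closure of its graph, which is an analytic subset of $\hM\times\PP^1$, contains $(p_0,\infty)$. Curve selection in this closure then gives an arc along which $z^\chi$ has a pole. The type $\sigma$ of this arc satisfies $\chi\cdot\sigma<0$, which contradicts Lemma~\ref{lem:twist}.

The same applies to $-\chi$. Since $\hM$ is normal, $z^\chi$ is a holomorphic unit near $p_0$.

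Choose linearly independent $\chi_1,\dots,\chi_r\in\ZZ^J$ which cut out $\Lambda$. After shrinking we can write $z^{\chi_l}=\exp(2\pi\ii g_l)$ with $g_l$ holomorphic on $\hM$. The function $\chi_l\cdot w-g_l(p)$ on $\tM$ takes integer values, so it is constant. We adjust $g_l$ so that it is zero. It remains to solve the linear system $\chi_l\cdot c=g_l$, $1\leq l\leq r$.
\end{proof}

\subsection{The degeneration of the model}
Define
\begin{equation}\label{eq:calY}
\calY:=\overline{\{(q,y)\in\ee(\Lambda)\times H: q\star y\in Y\}}\subseteq\CC^J\times H .
\end{equation}
This is an irreducible algebraic variety of dimension $\dim Y+\dim\Lambda$, and it depends only on $Y$. For $(p,v)\in\hM\times\Lambda$ put
\begin{equation}\label{eq:Theta}
\nu(p,v):=c(p)+v,\qquad q(p,v):=z(p)\,\ee(-\nu(p,v)),\qquad
\Theta(p,v):=\Phi\bigl(q(p,v),\eta(p),\nu(p,v)\bigr).
\end{equation}

\begin{proposition}\label{prop:Theta}
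The holomorphic map $\Theta$ sends $\hM\times\Lambda$ into $\calY$. More precisely, if $p\in\hM^\circ$ and $\Theta(p,v)=(q,y)$, then $q\in\ee(\Lambda)$ and $q\star y\in Y$.
\end{proposition}

\begin{proof}
Choose $w$ with $(p,w)\in\tM$, and write $\nu=\nu(p,v)$. By Lemma~\ref{lem:log} we have $w-\nu\in\Lambda$, so $q=\ee(w-\nu)\in\ee(\Lambda)$. Proposition~\ref{prop:chart}(1) and Lemma~\ref{lem:twist} give
\[
q\star y=T_{\nu-w}\,\varphi(\eta(p),w)\in Y .
\]
The first claim follows by continuity.
\end{proof}

\section{The equations on the boundary}\label{sec:equations}

We keep the notation of Section~\ref{sec:monodromy}. For $\sigma\in\ZZ^J_{>0}$ and $s\in\CC$ write $s^\sigma=(s^{\sigma_j})_{j\in J}$. The \emph{initial variety} $\ini_\sigma Y\subseteq H$ is the fiber over $s=0$ of
\[
\overline{\{(s,y)\in\CC^*\times H:s^\sigma\star y\in Y\}}\subseteq\CC\times H .
\]
This closure is irreducible of dimension $\dim Y+1$. So every component of $\ini_\sigma Y$ has dimension $\dim Y$.

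Give the coordinates of level $i$ the weight $\sum_{j=i}^{-1}a_j\sigma_j$. Then $\ini_\sigma Y$ is the zero set of the lowest weight parts of the elements of the ideal of $Y$ \cite[\S15.8]{Eis}. Only finitely many varieties arise as $\sigma$ varies, because the homogenized ideal has a finite Gr\"obner fan \cite[Ch.~1 and~2]{Stu}.

\begin{theorem}[Main theorem, precise version]\label{thm:precise}
Let $C$ be an irreducible component of $M_0\cap\DG\subseteq U$, and let $Y_C$ be its Zariski closure in $H_\Gamma$. There are $\sigma\in\Lambda\cap\ZZ^J_{>0}$ and an irreducible subvariety $Y'\subseteq\ini_\sigma Y$, not contained in the indeterminacy locus of $\rho$, such that
\[
Y_C=\overline{\rho(Y')}\qquad\text{and}\qquad 0\leq\dim Y_C-\dim C\leq\dim Y'-k\leq\df(M).
\]
If $M$ is bi-algebraic, then $\dim Y_C=\dim C$ and $Y'$ is an irreducible component of $\ini_\sigma Y$.
\end{theorem}

\subsection{One-parameter degenerations}
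For $\sigma\in\Lambda\cap\ZZ^J_{>0}$ let $\calZ_\sigma\subseteq\CC\times\hM\times\Lambda$ be the closure of
\[
\calZ^\circ_\sigma:=\{(s,p,v): s\neq0,\ q(p,v)=s^\sigma\}.
\]
Let $A_\sigma\subseteq\hM\times\Lambda$ be the fiber of $\calZ_\sigma$ over $s=0$. On $A_\sigma$ we have $q(p,v)=0$, and therefore $z(p)=0$. Define
\[
G:A_\sigma\to H,\qquad G(p,v):=F(0,\eta(p),\nu(p,v)).
\]

\begin{lemma}\label{lem:Asigma}
\leavevmode
\begin{enumerate}
\item The set $A_\sigma$ is analytic, and each of its irreducible components has dimension $k$.
\item The map $G$ has discrete fibers, takes values in $\ini_\sigma Y$, and satisfies $\rho(G(p,v))=\eta(p)$.
\item The set $M_0\cap\DG$ is the union of the sets $\rho(G(A_\sigma))$ for $\sigma\in\Lambda\cap\ZZ^J_{>0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $s\neq0$, the equation $q(p,v)=s^\sigma$ says that $p\in\hM^\circ$ and
\begin{equation}\label{eq:cover}
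\ee(v)=z(p)\,\ee(-c(p))\,s^{-\sigma}.
\end{equation}
The right side lies in $\ee(\Lambda)$, by Lemma~\ref{lem:log} and because $\sigma\in\Lambda$. The map $\Lambda\to\ee(\Lambda)$ is a covering. So $\calZ_\sigma^\circ$ is a covering of $\CC^*\times\hM^\circ$, and it has pure dimension $k+1$.

Its closure $\calZ_\sigma$ is the union of those irreducible components of the analytic set $\{q(p,v)=s^\sigma\}$ on which $s$ is not identically zero. Hence the zero set of $s$ in $\calZ_\sigma$ is empty or has pure dimension~$k$.

(2) The map $(p,v)\mapsto(\eta(p),\nu(p,v))$ has finite fibers on $A_\sigma$, because $z(p)=0$ there and normalization is finite. By Proposition~\ref{prop:chart}(3), the fibers of $G$ are discrete. If $(s,p,v)\in\calZ^\circ_\sigma$ and $\Theta(p,v)=(s^\sigma,y)$, then $s^\sigma\star y\in Y$ by Proposition~\ref{prop:Theta}. Letting $s$ tend to $0$ gives $G(A_\sigma)\subseteq\ini_\sigma Y$. The last identity is Proposition~\ref{prop:chart}(2).

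(3) By (2), each set $\rho(G(A_\sigma))$ lies in $M_0\cap\DG$. Conversely let $p\in\hM$ satisfy $z(p)=0$, and choose an arc $f$ centered at $p$. Its type $\sigma$ lies in $\Lambda$ by Lemma~\ref{lem:twist}. The map
\[
s\longmapsto z(f(s))\,\ee(-c(f(s)))\,s^{-\sigma}
\]
extends holomorphically over $s=0$ as a map to $(\CC^*)^J$. It takes values in the closed subgroup $\ee(\Lambda)$. So it equals $\ee(v(s))$ for a holomorphic map $v$ from the disk to $\Lambda$. By \eqref{eq:cover} we have $(s,f(s),v(s))\in\calZ^\circ_\sigma$ for $s\neq0$. Thus $(p,v(0))\in A_\sigma$, and $\rho\circ G$ sends this point to $\eta(p)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
The sets $A_\sigma$ have countably many irreducible components in total. Each of these is mapped by $\rho\circ G$ into some irreducible component of $M_0\cap\DG$. By Lemma~\ref{lem:Asigma}(3), those which are mapped into $C$ cover the dense open subset of $C$ that meets no other component.

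If a holomorphic map from an irreducible complex space has generic rank $r$, then its image lies in a countable union of submanifolds of dimension at most $r$ \cite[Ch.~V]{Loj}. Hence, for some $\sigma$, there is a component $A$ of $A_\sigma$ such that $\rho\circ G$ maps $A$ to $C$ with generic rank $\dim C$. In particular $\rho(G(A))$ contains a non-empty open subset of $C$.

Let $Y'\subseteq\ini_\sigma Y$ be the Zariski closure of $G(A)$. It is irreducible, and $\rho$ is regular on the Zariski dense subset $G(A)$. Therefore $\overline{\rho(Y')}$ is the Zariski closure of $\rho(G(A))$, which is $Y_C$.

Choose a smooth point $a\in A$ with the following properties:
\begin{itemize}
\item $G|_A$ is an immersion at $a$;
\item $\rho\circ G|_A$ has rank $\dim C$ at $a$;
\item $G(a)$ is a smooth point of $Y'$ at which $\rho|_{Y'}$ has rank $\dim Y_C$.
\end{itemize}
Each property holds outside a proper analytic subset of $A$. For the first this is because $G$ has discrete fibers, and for the third it is because $G(A)$ is Zariski dense in $Y'$. The differential of $G$ at $a$ embeds the kernel of $d(\rho\circ G|_A)$ into the kernel of $d(\rho|_{Y'})$. Since $\dim A=k$, we get
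\[
k-\dim C\leq\dim Y'-\dim Y_C .
\]
Together with $\dim Y'\leq\dim Y=k+\df(M)$, this gives the stated inequalities. If $\df(M)=0$ they are all equalities. Then $\dim Y'=\dim Y$, so $Y'$ is a component of $\ini_\sigma Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:field}]
Choose $b_0\in C$. Near $b_0$, the set $\overline M\cap\DG$ is the finite union of the sets $M_0\cap\DG$, where $M_0$ runs over the local irreducible components of $\overline M$. So any local branch of $C$ is a component of one of these sets, and Theorem~\ref{thm:precise} applies to it. This proves Theorem~\ref{thm:main}.

If $Y$ is defined over $K$, then so is $\ini_\sigma Y$. Its irreducible components are defined over a finite extension of $K$, and $\rho$ is defined over $\QQ$. This proves the corollary.
\end{proof}

\begin{remark}
Suppose that $M$ is linear. Order the adapted basis by decreasing level, listing the $\delta_e$ first within each level, and put the equations of $Y$ in reduced row echelon form. The top level parts of the rows are linearly independent, so they define $\ini_\sigma Y$ for every $\sigma$. Applying $\rho$ discards the rows whose pivot is some $\delta_e$. Thus $\overline{\rho(\ini_\sigma Y)}$ is a product of linear spaces, one for each level, and it does not depend on $\sigma$. It is smooth, so by Theorem~\ref{thm:precise} it coincides with $M_0\cap\DG$ near $b_0$. This is the main theorem of \cite{Ben}, with the same equations.
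\end{remark}

\section{The local structure of the closure}\label{sec:local}

We now prove the precise form of Theorem~\ref{thm:localintro}. Let $\Lambda^{\ver}$ and $\Lambda^{\hor}$ be the intersections of $\Lambda$ with the vertical and the horizontal coordinate subspace of $\CC^J$. Write $\Theta(p_0,0)=(0,y_0)$, so that $\rho(y_0)=\eta_0$.

\begin{theorem}\label{thm:local}
Suppose that $M$ is bi-algebraic.
\begin{enumerate}
\item The germ of $\Theta$ at $(p_0,0)$ is the normalization of a local irreducible component $\calW$ of $\calY$ at $(0,y_0)$. Each $q_j$ pulls back to a unit multiple of $z_j$.
\item As germs at $b_0$, we have $M_0\cap\DG=\rho\bigl(\calW\cap\{q=0\}\bigr)$.
\item If $m\in\CC^J$ and $T_{um}Y=Y$ for all $u\in\CC$, then $m^{\hor}\in\Lambda$.
\item We have $\Lambda=\Lambda^{\ver}\oplus\Lambda^{\hor}$ and $\calY=\calY^{\ver}\times\mathcal T$. Here $\calY^{\ver}\subseteq\CC^L\times H$ is defined by \eqref{eq:calY} with $\Lambda^{\ver}$ in place of $\Lambda$, and $\mathcal T$ is the closure of the torus $\ee(\Lambda^{\hor})$ in the space of horizontal coordinates.
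\item There are positive integers $\sigma_e$, one for each horizontal edge, such that $Y$ is invariant under the cylinder deformations
\[
y\longmapsto y+u\sum_{e\text{ horizontal}}\sigma_e\,y(\lambda_e)\,\langle\,\cdot\,,\lambda_e\rangle\qquad(u\in\CC).
\]
\end{enumerate}
\end{theorem}

Statement (2) means that every sufficiently small neighborhood of $(0,y_0)$ in $\calW\cap\{q=0\}$ is mapped by $(0,y)\mapsto\rho(y)$ onto a neighborhood of $b_0$ in $M_0\cap\DG$.

\begin{proof}
(1) By \eqref{eq:Theta} we have $\Theta=\Phi\circ\iota$, where
\[
\iota(p,v):=(q(p,v),\eta(p),\nu(p,v)).
\]
By Proposition~\ref{prop:chart}(3), $\Phi$ is biholomorphic near $\iota(p_0,0)$. The point $\iota(p,v)=(q,\eta,\nu)$ determines the image $(\eta,q\,\ee(\nu))$ of $p$ in $M_0$. Together with $p$ it determines $v=\nu-c(p)$. Hence $(p_0,0)$ is the only point in its $\iota$-fiber, and $\iota$ is injective over the part of $M_0$ where the normalization is an isomorphism.

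So the germ of $\Theta$ is finite and generically injective, and its source is normal. Its image is an irreducible analytic germ $\calW$ of dimension $k+\dim\Lambda$, and $\Theta$ is the normalization of $\calW$. By Proposition~\ref{prop:Theta}, $\calW$ is contained in $\calY$. Since $M$ is bi-algebraic, $\calY$ also has dimension $k+\dim\Lambda$. Thus $\calW$ is a local irreducible component of $\calY$. The statement on $q_j$ is clear from \eqref{eq:Theta}.

(2) The preimage of $\{q=0\}$ under $\Theta$ is $\{z=0\}\times\Lambda$. On this set $\rho\circ\Theta$ is the map $(p,v)\mapsto\eta(p)$, by Proposition~\ref{prop:chart}(2). The projection to $\hM$ is open. The normalization map sends neighborhoods of $p_0$ in $\{z=0\}$ to neighborhoods of $b_0$ in $M_0\cap\DG$, because it is finite and $p_0$ is the only point over $b_0$. So (2) follows from (1).

(3) The maps
\[
R_u(q,y):=\bigl(q,\ y+u\,\hN_m(q)\,y\bigr)\qquad(u\in\CC)
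\]
are automorphisms of $\CC^J\times H$, by Lemma~\ref{lem:Nhat}. For $q\in(\CC^*)^J$ they replace $q\star y$ by $T_{um}(q\star y)$. So they preserve $\calY$.

The germ $(\CC,0)\times\calW$ is irreducible, so $(u,x)\mapsto R_u(x)$ sends it into a single local irreducible component of $\calY$. Taking $u=0$ shows that this component is $\calW$. Hence for small $u$ we have $R_u(0,y_0)=\Theta(p,v)$ for some $(p,v)$ close to $(p_0,0)$.

On the other hand, $\hN_\nu(0)$ depends only on $\nu^{\hor}$, and the action of $\ee(\nu)$ depends only on $\nu^{\ver}$. Since $y_0=F(0,\eta_0,c(p_0))$, formula \eqref{eq:F} gives
\[
R_u(0,y_0)=\Phi\bigl(0,\ \eta_0,\ c(p_0)+u\,m^{\hor}\bigr).
\]
As $\Phi$ is locally injective, $\iota(p,v)=(0,\eta_0,c(p_0)+u\,m^{\hor})$. So $p$ lies over $b_0$, which forces $p=p_0$. It follows that $u\,m^{\hor}=v\in\Lambda$.

(4) By Lemma~\ref{lem:twist}, part (3) applies to every $m\in\Lambda$. This gives the splitting of $\Lambda$, and hence that of the torus $\ee(\Lambda)$. The condition $q\star y\in Y$ involves only $q^{\ver}$, so $\calY$ splits as claimed.

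(5) Let $\sigma$ be the type of an arc. Then $\sigma\in\Lambda$, so $\sigma^{\hor}\in\Lambda$ by (4). The stated deformation is $T_{u\sigma^{\hor}}$, which preserves $Y$ by Lemma~\ref{lem:twist}.
\end{proof}

\section{Examples and non-algebraic linear manifolds}\label{sec:examples}

\subsection{A boundary that is not levelwise}\label{sec:quadric}
Let $\mu=(4,-1,-1,-1,-1,-1,-1)$, in genus zero. Up to the factor $2\pi\ii$, the residues $r_1,\dots,r_5$ at the first five poles are period coordinates. They are algebraic functions, so every algebraic subvariety is bi-algebraic, as observed in \cite{Ben0}.

Let $\Gamma$ have two vertices and one vertical edge, with the first three poles on top and all other marked points below. Then $\DG$ is a divisor with generalized period coordinates $(r_1,r_2,[r_4:r_5:r_6])$. The function $r_1/r_2-r_4/r_5$ extends holomorphically across $\DG$. Its restriction to $\DG$ has zeros and has nowhere vanishing differential. Near such a zero, the zero set of the function is therefore a smooth hypersurface transverse to $\DG$. It is the closure of a bi-algebraic subvariety, whose boundary is
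\[
r_1r_5=r_2r_4 .
\]
This is not a product of subvarieties of the two levels.

\subsection{Real hypersurfaces as boundaries}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(1)]
Let $\mu=(1,0,0,0,-1,-2)$. Every point of $\Stra$ can be written uniquely as
\[
\omega=\Bigl(1+\frac ru\Bigr)du\qquad\text{on }\PP^1,
\]
where $r\neq0$ and the marked regular points $u_1,u_2,u_3\in\CC\setminus\{0,-r\}$ are distinct.

As $r\to0$, the zero and the simple pole move onto a lower level component. That component has the coordinate $x=u/r$ and the differential $(1+1/x)\,dx$. The top level is $(\PP^1,du)$, with the node at $u=0$. Let $\Gamma$ be the corresponding graph; it has one vertical edge, with $\kappa_e=1$. Then $(r,u_1,u_2,u_3)$ are coordinates on $\MSDS$ along the open boundary divisor $\DG=\{r=0\}$.

Put $x_j=u_j/r$ and define the closed analytic subset
\[
M:=\{x_1e^{x_1}=x_2e^{x_2}=x_3e^{x_3}\}\subseteq\Stra .
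\]
Locally, choose branches of the logarithm and consider the relative periods
\[
g_j:=\int_{u_1}^{u_j}\omega=u_j-u_1+r(\log u_j-\log u_1)\qquad(j=2,3).
\]
Then $M$ is given by
\begin{equation}\label{eq:lambert}
g_2,\,g_3\in 2\pi\ii r\,\ZZ .
\end{equation}
The period around the simple pole is $2\pi\ii r$. Together with $g_2$, $g_3$ and $\int_{-r}^{u_1}\omega$ it forms a system of period coordinates. So $M$ is a two-dimensional submanifold, locally defined by two linear equations with integer coefficients.

We show that $M$ is connected. The map $x\mapsto xe^x$ is a covering over $\CC\setminus\{0,-1/e\}$. Its sheets are the branches $W_l$, $l\in\ZZ$, of the Lambert function. With a base point in the upper half-plane, a large circle acts on them by $l\mapsto l+1$. A small loop around $-1/e$ exchanges $W_0$ and $W_{-1}$ and fixes the other branches \cite[\S4]{Lambert}. The monodromy group thus contains all transpositions of consecutive integers, so it is transitive on ordered triples of distinct sheets. Hence the part of $M$ where $x_1e^{x_1}\neq-1/e$ is connected. This part is dense, because $(r,x_1)$ are local coordinates on $M$.

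Finally we compute the boundary. Near any point of $\DG$, the functions $(r,u_1,g_2,g_3)$ are local coordinates, and $g_j=u_j-u_1\neq0$ on $\DG$. By \eqref{eq:lambert}, $g_3/g_2$ is rational on $M$, so it is real on $\overline M\cap\DG$. Conversely, suppose that $g_3=\theta g_2$ with $\theta\in\RR$ at a point $(0,u_1,g_2,g_3)$ of $\DG$. For large integers $l$ the points
\[
\Bigl(\frac{g_2}{2\pi\ii l},\ u_1,\ g_2,\ \frac{\lfloor\theta l\rfloor}{l}\,g_2\Bigr)
\]
satisfy \eqref{eq:lambert}, and they converge to the given point. Therefore
\[
\overline M\cap\DG=\Bigl\{\frac{u_3-u_1}{u_2-u_1}\in\RR\Bigr\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(2)]
Let $\mu=(0,0,0,0,-1,-1)$. A point of $\Stra$ is a differential $\omega=r\,dx/x$ with $r\neq0$, together with distinct marked points $1,x_1,x_2,x_3\in\CC^*$. Let $\Gamma$ have one horizontal edge, separating $x_3$ and the pole $0$ from the other marked points. The coordinates $(r,x_1,x_2,x_3)$ extend along the open boundary divisor $\DG=\{x_3=0\}$.

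The map
\[
\CC\to(\CC^*)^3,\qquad s\longmapsto\bigl(e^{s},e^{\sqrt2\,s},e^{\ii s}\bigr),
\]
is a proper injective immersion, because $|e^s|$ and $|e^{\ii s}|$ determine $s$ continuously. Let $M\subseteq\Stra$ be the locus where $(x_1,x_2,x_3)$ lies in its image. It is a closed submanifold. It is connected, being the product of $\CC^*$ and the complement of a discrete subset of $\CC$. For suitable paths, it is locally defined by
\[
\int_1^{x_2}\omega=\sqrt2\int_1^{x_1}\omega,\qquad\int_1^{x_3}\omega=\ii\int_1^{x_1}\omega .
\]
On $M$ we have $|x_2|=|x_1|^{\sqrt2}$, and $x_3\to0$ exactly when $\operatorname{Im}s\to+\infty$. By Kronecker's theorem, the arguments $(\operatorname{Im}s,\sqrt2\operatorname{Im}s)$ then accumulate at every point of $(\RR/2\pi\ZZ)^2$. Since $r$ and $\operatorname{Re}s$ are arbitrary,
\[
\overline M\cap\DG=\bigl\{|x_2|=|x_1|^{\sqrt2}\bigr\}.\qedhere
\]
\end{proof}

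\subsection{What remains true without algebraicity}
Both hypersurfaces above are unions of pieces that are linear in generalized period coordinates. The charts of Section~\ref{sec:charts} give a statement of this kind for every linear manifold.

\begin{proposition}\label{prop:survive}
Let $M$ be a linear manifold of dimension $k$, not necessarily algebraic, and let $b_0\in\overline M\cap\DG$. There are a ball $O\subseteq H$ centered at $\psi(b_0)$ and a $k$-dimensional linear subspace $V\subseteq H$ containing $\psi(b_0)$ such that $\rho(V\cap O)\subseteq\overline M\cap\DG$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:chart}(3), $\Phi$ has a local inverse $(q,y)\mapsto(q,\eta,\nu)$ which sends $(0,\psi(b_0))$ to $(0,\eta_0,0)$. It is defined for small $q$ and for $y$ in a ball $O$. Put $\beta_q(y):=(\eta,q\,\ee(\nu))\in B$. By Proposition~\ref{prop:chart}(2), $\beta_0=\rho$. By Proposition~\ref{prop:chart}(1), for $q\in(\CC^*)^J$ the map $\beta_q:O\to\Stra$ is locally a linear isomorphism in period coordinates.

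Let $(\eta_l,q_l)\in M$ converge to $b_0$, and put $y_l:=\psi(\eta_l,q_l)=F(q_l,\eta_l,0)$. For large $l$, the set $\beta_{q_l}^{-1}(M)$ is a closed analytic subset of $O$. It contains the germ at $y_l$ of a $k$-dimensional linear subspace $V_l$, and hence it contains the convex set $V_l\cap O$. After passing to a subsequence, $V_l$ converges to a subspace $V$ containing $\psi(b_0)$. Every $y\in V\cap O$ is a limit of points $y'_l\in V_l\cap O$, and then $\rho(y)=\lim\beta_{q_l}(y_l')\in\overline M$.
\end{proof}

\end{document}
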